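\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand\HH{\mathcal H}
\newcommand\kd{\operatorname{def}}
\newcommand\B{\text{B-}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of the Ramsey-type theorem on deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramsey's Theorem describes the induced subgraphs that must appear in a graph of large order. Sun and Hou found the analogous description for connected graphs of large deficiency, where the deficiency counts the vertices left exposed by a maximum matching. We give a short proof of their theorem. The Tutte--Berge formula reduces the problem to a critical graph. Such a graph has bounded degree, and all but boundedly many of its vertices lie on one shortest path. The proof also bounds the deficiency by $2^{O(n^2)}$, where $n$ is the parameter of the forbidden family, and we show that this is best possible up to the constant in the exponent.
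\end{abstract}

\section{Introduction}

Graphs are finite and simple. We use $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph on $n$ vertices, and $K_{1,n}$ for the star with $n$ leaves. The neighborhood and the degree of a vertex $v$ are $N(v)$ and $d(v)$, and the maximum degree of $G$ is $\Delta(G)$. A {\em claw center} is a vertex with three pairwise nonadjacent neighbors. The number of components of $G$ is $c(G)$, and $o(G)$ of them have odd order. Other terminology follows \cite{d}.

The notation $H\prec G$ means that $G$ has an induced copy of $H$. A graph is {\em $\HH$-free} if it has no induced copy of a member of the family $\HH$. We write $\HH\le\HH'$ if no member of $\HH'$ is $\HH$-free. In that case all $\HH$-free graphs are $\HH'$-free.

\begin{thm}[Ramsey \cite{r}; Erd\H{o}s and Szekeres \cite{es}]\label{ramsey}
For each $n\ge1$ there is a least integer $R(n,n)$ such that every graph with at least $R(n,n)$ vertices has a clique or a stable set of order $n$. Moreover, $R(n,n)\le 4^n$.
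\end{thm}

Given a graph parameter $\mu$, let $\B\mu$ be the collection of those families $\HH$ of connected graphs for which $\mu$ is bounded on the connected $\HH$-free graphs. The finite members of $\B\mu$ are known for several parameters, including the following.
\begin{description}
\item[(1)] For the order, the condition is $\HH\le\{K_n,K_{1,n},P_n\}$ for some $n$; see \cite[Proposition 9.4.1]{d}.
\item[(2)] The domination number was treated by Furuya \cite{f}.
\item[(3)] The matching number and the induced matching number were treated by Choi, Furuya, Kim and Park \cite{cfkp}.
\item[(4)] The path cover and path partition numbers were treated by Chiba and Furuya \cite{cf}.
\end{description}

Our subject is the {\em deficiency} $\kd(G)=|V(G)|-2\nu(G)$, where $\nu(G)$ is the largest number of edges in a matching of $G$. A connected $K_{1,3}$-free graph has deficiency at most one \cite{j,l,s74}. Bounds for $K_{1,n}$-free graphs that also exclude certain induced trees were obtained by Fujita, Kawarabayashi, Lucchesi, Ota, Plummer and Saito \cite{fklops}, and later in \cite{sh2}. Sun and Hou \cite{sh} determined all finite families in $\B\kd$.

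Their theorem involves the graphs below. To {\em attach} a path at a vertex $v$ is to identify one of its ends with $v$.
\begin{itemize}
\item $F_n^1$ is $P_{2n+1}$ with a new leaf joined to its middle vertex.
\item $F_n^2$ is a triangle with a $P_n$ attached at each vertex.
\item $F_n^3$ is a $C_4$ with a $P_n$ attached at each of two opposite vertices.
\item $F_n^4$ is $F_n^3$ with these two vertices made adjacent.
\item $T_p$ is a path $x_1\dots x_p$ with two new leaves joined to $x_p$. Its {\em end} is $x_1$ and its {\em branch vertex} is $x_p$; these coincide when $p=1$. A copy of $T_p$ is always attached by its end.
\item $\check K_n^p$ is $K_n$ with a $T_p$ attached at each vertex.
\item $\check F_n^p$ is a triangle with a $T_p$ attached at one vertex and a $P_n$ at each of the other two.
\end{itemize}
For even $n\ge4$, put
\begin{align*}
\HH_n^1&=\{K_{1,n},\;T_n,\;\check K_n^p: 1\le p\le \tfrac n2-1\},\\
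\HH_n^2&=\{K_{1,n},\;F_n^1,\;F_n^2,\;F_n^3,\;F_n^4,\;\check F_n^p,\;\check K_n^p: 1\le p\le n-2\}.
\end{align*}

\begin{thm}[Sun and Hou \cite{sh}]\label{main}
A finite family $\HH$ of connected graphs belongs to $\B\kd$ if and only if there is an even integer $n\ge4$ with $\HH\le\HH_n^1$ or $\HH\le\HH_n^2$.
\end{thm}

The difficult direction is the ``if'' part. The proof in \cite{sh} first handles graphs of bounded diameter, building a matching level by level with a nested use of Ramsey's Theorem. It then splits a general graph along a longest induced path into two layered parts, bounds the depth of one, and builds a second matching in the other.

The proof given here constructs no matching and needs neither the bounded-diameter theorem nor the decomposition. We replace the deficiency by an upper bound $\sigma$ that ignores parity, and pass to a minimal connected induced subgraph with large $\sigma$. The cut vertices of this subgraph are very restricted (Lemma~\ref{critical}). Two short claims then finish the proof: the degrees are bounded, and the vertices in the middle of a shortest path have degree two. The only outside results used are Theorem~\ref{ramsey} and the Tutte--Berge formula.

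Several ingredients have earlier sources. The parameter $\sigma$ is essentially Jung's scattering number \cite{jung}, and Lemma~\ref{critical}(1) is Sumner's observation on minimal Tutte sets \cite{s76}. Deleting non-cut vertices and then growing pendant pieces from a clique of cut vertices is a device of \cite{cfkp}. Pairs of pendant leaves appear in \cite{sh} as the obstruction to extending a matching. The cases in Claim~\ref{middle} adapt to shortest paths the analysis of longest induced paths in \cite{cf,sh}. Our ``only if'' part is that of \cite{sh}, with its four constructions treated at once.

Section 2 contains three lemmas, and Section 3 proves Theorem~\ref{main}. Section 4 shows that the resulting bound has the right order of growth.

\section{Preliminaries}

\begin{thm}[Tutte--Berge formula \cite{b,t}]\label{tb}
Every graph $G$ satisfies
\[
\kd(G)=\max_{S\subseteq V(G)}\bigl(o(G-S)-|S|\bigr).
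\]
\end{thm}

We begin with the graphs of large deficiency needed for the ``only if'' part.

\begin{lem}\label{chain}
Let $n\ge4$ and $p\ge1$, and let $F\in\{F_n^1,F_n^3,F_n^4,\check F_n^p\}$. There is a connected graph $G$ with $\kd(G)>n$ such that $H\prec F$ for every connected $H\prec G$ with fewer than $n$ vertices.
\end{lem}

\begin{proof}
The two {\em tips} of $F$ are the ends of $P_{2n+1}$ if $F=F_n^1$, and the free ends of the two attached copies of $P_n$ otherwise. Let $X$ be the set of the one or two claw centers of $F$. Then $F-X$ has $|X|+2$ components, and each is a single vertex or contains a tip. In each component of even order, join a new leaf to one tip and regard this leaf as the tip instead. The resulting graph $F'$ has $o(F'-X)=|X|+2$.

Form $G$ by placing $n$ copies of $F'$ in a row and, for each two consecutive copies, joining a new vertex to the second tip of the former and the first tip of the latter. Deleting the $n-1$ new vertices and all copies of $X$ shows that $\kd(G)\ge 2n-(n-1)>n$.

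A vertex of degree at least three in $G$ lies in a copy of $F$, at distance at least $n-1$ from the tips of that copy. So a connected induced subgraph $H$ with fewer than $n$ vertices either lies in one copy of $F$ or contains no such vertex. In the second case $H$ is a path, and again $H\prec F$.
\end{proof}

The next lemma lets us treat the two families together.

\begin{lem}\label{excluded}
Let $n\ge4$ be even, and let $G$ be $\HH_n^1$-free or $\HH_n^2$-free. Then $G$ has no induced copy of
\begin{itemize}
\item[(1)] $K_{1,n}$, $F_n^1$, $F_n^3$, $F_n^4$, or $\check F_n^p$ with $p\ge1$;
\item[(2)] a graph obtained by attaching $T_{p_1},\dots,T_{p_n}$ at the $n$ vertices of $K_n$, where the $p_i$ are all equal or all at least $n-1$.
\end{itemize}
\end{lem}

\begin{proof}
Each listed graph is in $\HH_n^2$, unless it has $p\ge n-1$ or all $p_i\ge n-1$, and then it contains $F_n^2$. Each graph in (1) other than $K_{1,n}$ contains $T_n$. A graph in (2) is in $\HH_n^1$ unless $p_1,p_2\ge n/2$, and then it contains $T_{p_1+p_2}$ and hence $T_n$.
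\end{proof}

Now define
\[
\sigma(G)=\max_{S\subseteq V(G)}\bigl(c(G-S)-|S|\bigr),
\]
so that $\kd(G)\le\sigma(G)$ by Theorem~\ref{tb}. Call a connected graph $G$ {\em critical} if $\sigma(G)\ge2$ and $\sigma(H)<\sigma(G)$ for every connected proper induced subgraph $H$. The following lemma is the key to the proof.

\begin{lem}\label{critical}
Let $G$ be critical, and let $S$ be a smallest set with $c(G-S)-|S|=\sigma(G)$.
\begin{itemize}
\item[(1)] Every vertex of $S$ is a claw center.
\item[(2)] If $v$ is not a cut vertex, then $v\notin S$ and $N(v)\subseteq S$. In particular, the non-cut vertices form a stable set.
\item[(3)] If $v$ is a cut vertex and $C$ is a component of $G-v$, then $G-V(C)$ contains an induced $T_p$ with end $v$, for some $p\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $s\in S$ had neighbors in at most two components of $G-S$, then removing $s$ from $S$ would lower $c(G-S)$ by at most one. So the smaller set $S\setminus\{s\}$ would also attain $\sigma(G)$.

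(2) Since $G-v$ is connected,
\[
c\bigl(G-(S\cup\{v\})\bigr)-|S\setminus\{v\}|\le\sigma(G-v)<c(G-S)-|S|.
\]
This is impossible if $v\in S$. Hence $v\notin S$, and deleting $v$ from $G-S$ lowers the number of components. Thus $v$ is isolated in $G-S$.

(3) Among the cut vertices of $G$ outside $C$, choose $s$ farthest from $v$; possibly $s=v$. Let $C'$ be the component of $G-s$ containing $C$, and let $D\ne\emptyset$ be the set of vertices in the other components of $G-s$. As $v\in V(C')\cup\{s\}$, every vertex of $D$ is farther from $v$ than $s$ is, and so is not a cut vertex. By (2), $D$ is stable. It therefore consists of leaves adjacent to $s$, and (2) also gives $s\in S$ and $D\cap S=\emptyset$.

If $|D|=1$, then $C'-(S\setminus\{s\})$ has exactly one component fewer than $G-S$. This gives $\sigma(C')\ge\sigma(G)$, contrary to criticality. So $|D|\ge2$. A shortest $v$-$s$ path avoids $C$, and together with two vertices of $D$ it induces the required $T_p$.
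\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[\bf The ``only if'' part]
Let $\HH\in\B\kd$ be finite. Choose an even $n\ge4$ so large that each member of $\HH$ has fewer than $n$ vertices and each connected $\HH$-free graph has deficiency less than $n-1$.

We have $\kd(K_{1,n})=n-1$. Also $\kd(\check K_n^p)\ge n$, because a matching misses a leaf at each branch vertex. So these graphs are not $\HH$-free, and neither are the graphs given by Lemma~\ref{chain}. Hence
\[
\HH\le\{K_{1,n},\;F_n^1,\;F_n^3,\;F_n^4,\;\check F_n^p,\;\check K_n^p: p\ge1\}.
\]
In particular, $\check F_n^n$ has an induced subgraph $H$ isomorphic to a member of $\HH$. If $H$ contains neither of the two leaves at the branch vertex, then $H\prec F_n^2$, and so $\HH\le\HH_n^2$. Otherwise $H$ misses the triangle, which is at distance $n$ from these leaves. Then $H\prec T_n$, and so $\HH\le\HH_n^1$.
\end{proof}

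\begin{proof}[\bf The ``if'' part]
Let $n\ge4$ be even and put $R=R(n,n)$. It suffices to show that every connected graph $G$ that is $\HH_n^1$-free or $\HH_n^2$-free satisfies
\begin{equation}\label{bound}
\kd(G)\le\sigma(G)<2n(nR)^{2n+2}.
\end{equation}
A counterexample with the fewest vertices would be critical. So assume that $G$ is critical, and take $S$ as in Lemma~\ref{critical}. The graphs listed in Lemma~\ref{excluded} do not occur in $G$.

\begin{claim}\label{degree}
$\Delta(G)<nR$.
\end{claim}

\begin{proof}
Fix a vertex $x$. Its neighbors that are not cut vertices form a stable set, so there are at most $n-1$ of them. For each cut vertex $v\in N(x)$, let $C_v$ be the component of $G-v$ containing $x$. Lemma~\ref{critical}(3) gives an induced copy $T(v)$ of some $T_{p(v)}$ that has end $v$ and avoids $C_v$.

Let $v,w\in N(x)$ be distinct cut vertices. Since $v$ lies in $C_w$, the connected graph $T(w)$ avoids $v$. It contains the neighbor $w$ of $x$, so it lies in $C_v$. Thus $T(v)$ and $T(w)$ are disjoint, and every edge between them is incident with $v$. By symmetry, the only possible such edge is $vw$.

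Divide the cut vertices $v\in N(x)$ into $n-1$ classes by the value of $\min\{p(v),n-1\}$. No class contains a stable set of order $n$, as $K_{1,n}\nprec G$. No class contains a clique of order $n$, by Lemma~\ref{excluded}(2). Hence $d(x)\le(n-1)+(n-1)(R-1)<nR$.
\end{proof}

Let $m=\diam(G)$, and let $P=u_0u_1\dots u_m$ be a shortest path between two vertices at distance $m$.

\begin{claim}\label{middle}
If $n<j<m-n$, then $u_j\notin S$ and $d(u_j)=2$.
\end{claim}

\begin{proof}
Let $v$ be any neighbor of $u_j$ outside $P$, and put $A=N(v)\cap V(P)$. As $P$ is a shortest path, $A$ lies within three consecutive vertices of $P$. We rule out three possibilities. In the last two, $|i-j|\le1$, so $n\le i\le m-n$.
\begin{itemize}
\item If $A=\{u_j\}$, then $P$ and $v$ give an induced $F_n^1$.
\item If $A=\{u_{i-1},u_{i+1}\}$, then $P$ and $v$ give an induced $F_n^3$.
\item If $A=\{u_{i-1},u_i,u_{i+1}\}$, then some $z\in\{v,u_i\}$ is a cut vertex by Lemma~\ref{critical}(2). The set $(V(P)\cup\{v\})\setminus\{z\}$ lies in one component of $G-z$. Let $y$ be a neighbor of $z$ in another component. Then $y$ and the induced path $u_0\dots u_{i-1}zu_{i+1}\dots u_m$ give an induced $F_n^1$.
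\end{itemize}
So $A$ is $\{u_{j-1},u_j\}$ or $\{u_j,u_{j+1}\}$. Two such vertices $v$ with the same set $A$ are adjacent, since $F_n^4\nprec G$. Hence $N(u_j)$ is the union of two cliques, and $u_j\notin S$ by Lemma~\ref{critical}(1).

By Lemma~\ref{critical}(2), every neighbor of $u_j$ is now a cut vertex. If a neighbor $v$ lay outside $P$, then Lemma~\ref{critical}(3), applied to the component of $G-v$ containing $P$, would give an induced $\check F_n^p$. Thus $d(u_j)=2$.
\end{proof}

We deduce that every $s\in S$ is within distance $2n+2$ of $u_0$ or $u_m$. This is clear if $m\le2n+2$. Otherwise the set $I=\{u_j:n<j<m-n\}$ has at least two vertices. Each of them has degree two and a neighbor outside $S$, so it is a cut vertex by Lemma~\ref{critical}(2). A shortest path from $s$ to $I$ enters $I$ through the edge $u_nu_{n+1}$ or the edge $u_{m-n}u_{m-n-1}$, say the former. The cut vertex $u_{n+1}$ separates its two neighbors, and therefore separates $s$ from $u_m$. Hence
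\[
m\ge\dist(s,u_m)=\dist(s,u_{n+1})+(m-n-1).
\]
So $\dist(s,u_{n+1})\le n+1$ and $\dist(s,u_0)\le2n+2$, as required.

A ball of radius $r$ has at most $(\Delta(G)+1)^r$ vertices, so $|S|\le2(nR)^{2n+2}$ by Claim~\ref{degree}. Finally, $S\ne\emptyset$ because $\sigma(G)\ge2$. Each component of $G-S$ has a neighbor in $S$, and each vertex of $S$ has neighbors in fewer than $n$ components. Therefore $\sigma(G)\le c(G-S)<n|S|$, which proves \eqref{bound}.
\end{proof}

\section{Remarks and Discussions}

Since $\kd\le\sigma$ and \eqref{bound} bounds $\sigma$, Theorem~\ref{main} remains true with $\sigma$ in place of $\kd$.

The bound in \cite{sh} comes from iterating the Ramsey function about $n^2$ times, whereas \eqref{bound} is $2^{O(n^2)}$. Every member of $\HH_n^1\cup\HH_n^2$ contains $K_{1,n}$, $K_n$ or $P_n$. So the following example shows that, for either family, the largest possible deficiency is $2^{\Theta(n^2)}$.

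\begin{prop}
Let $n\ge12$ and $k=\lfloor n/4\rfloor$. There is a connected $\{K_{1,n},K_n,P_n\}$-free graph with deficiency at least $\lfloor2^{k/2}\rfloor^k$.
\end{prop}

\begin{proof}
Erd\H{o}s \cite{e} proved that $R(k,k)>2^{k/2}$ for $k\ge3$. So some graph $J$ on $r=\lfloor2^{k/2}\rfloor$ vertices has no clique or stable set of order $k$. Let $G_0$ be $T_1$, rooted at its branch vertex. To obtain $G_i$, identify each vertex of $J$ with the root of its own copy of $G_{i-1}$, and add a new root adjacent to all of $J$.

The graph $G_k$ has $r^k$ vertices that carry two leaves each, so $\kd(G_k)\ge r^k$. Its cliques have order at most $k$, and a stable set in a neighborhood has order at most $1+2(k-1)$.

By induction, an induced path of $G_i$ that starts at the root has at most $i+2$ vertices. Now take any induced path of $G_i$, where $1\le i\le k$, that does not lie in one copy of $G_{i-1}$. If it contains the root, it has at most $2i+3$ vertices. If not, it is an induced path of $J$, of order at most $2k-2$, prolonged by at most $i$ vertices at each end. In both cases it has at most $4k-2<n$ vertices. Hence $G_k$ is $P_n$-free, by induction on $i$.
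\end{proof}

\begin{thebibliography}{99}

\bibitem{b} C. Berge, Sur le couplage maximum d'un graphe, C. R. Acad. Sci. Paris 247 (1958), 258--259.

\bibitem{cf} S. Chiba and M. Furuya, Ramsey-type results for path covers and path partitions, Electron. J. Combin. 29(4) (2022); arXiv:2111.00141.

\bibitem{cfkp} I. Choi, M. Furuya, R. Kim and B. Park, A Ramsey-type theorem for the matching number regarding connected graphs, Discrete Math. 343 (2020); arXiv:1808.04540.

\bibitem{d} R. Diestel, Graph Theory, 5th ed., Springer, Berlin, 2017.

\bibitem{e} P. Erd\H{o}s, Some remarks on the theory of graphs, Bull. Amer. Math. Soc. 53 (1947), 292--294.

\bibitem{es} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935), 463--470.

\bibitem{fklops} S. Fujita, K. Kawarabayashi, C. L. Lucchesi, K. Ota, M. D. Plummer and A. Saito, A pair of forbidden subgraphs and perfect matchings, J. Combin. Theory Ser. B 96 (2006), 315--324.

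\bibitem{f} M. Furuya, Forbidden subgraphs for constant domination number, Discrete Math. Theor. Comput. Sci. 20(1) (2018).

\bibitem{jung} H. A. Jung, On a class of posets and the corresponding comparability graphs, J. Combin. Theory Ser. B 24 (1978), 125--133.

\bibitem{j} M. J\"unger, W. R. Pulleyblank and G. Reinelt, On partitioning the edges of graphs into connected subgraphs, J. Graph Theory 9 (1985), 539--549.

\bibitem{l} M. Las Vergnas, A note on matchings in graphs, Cahiers Centre \'Etudes Rech. Op\'er. 17 (1975), 257--260.

\bibitem{r} F. P. Ramsey, On a problem of formal logic, Proc. London Math. Soc. (2) 30 (1930), 264--286.

\bibitem{s74} D. P. Sumner, Graphs with 1-factors, Proc. Amer. Math. Soc. 42 (1974), 8--12.

\bibitem{s76} D. P. Sumner, 1-factors and antifactor sets, J. London Math. Soc. (2) 13 (1976), 351--359.

\bibitem{sh} J. Sun and X. Hou, A Ramsey-type theorem on deficiency, arXiv:2406.01890.

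\bibitem{sh2} J. Sun and X. Hou, Induced subgraphs of graphs with large deficiency, preprint.

\bibitem{t} W. T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947), 107--111.

\end{thebibliography}

\end{document}
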